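\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{prop}{{\sc Proposition}}[section]
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{cor}{{\sc Corollary}}[section]
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\pos}{pos}
\newcommand{\ga}{\mathsf a}

\begin{document}

\title{Splitting automorphisms of arbitrary order of free Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $m\ge2$ and odd $n\ge557$ every splitting automorphism of period $n$ of the free Burnside group $B(m,n)$ is inner. This settles Ivanov's Question 11.36~b) in the Kourovka Notebook. The answer was previously known for automorphisms of prime power order and $n\ge1003$. More generally, every outer automorphism of finite order $k$ has a representative of order exactly $kn$. This determines the splitting automorphisms of $B(m,n)$ of all periods.
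\end{abstract}

\section{Introduction}

Let $\varphi$ be an automorphism of a group $G$. One calls $\varphi$ a \textit{splitting automorphism of period $e$} when $\varphi^e=1$ and
$$g\,\varphi(g)\,\varphi^2(g)\cdots\varphi^{e-1}(g)=1\qquad\text{for all }g\in G.$$
Such an automorphism strongly restricts the structure of a finite or solvable group. If $e$ is prime, then $G$ is nilpotent whenever it is finite (O.~Kegel \cite{Keg}) or solvable and $\varphi$ is nontrivial (E.~Khukhro \cite{Khu}). For $e=4$, finite groups are solvable (E.~Jabara \cite{J}).

Write $\iota_g$ for the inner automorphism $x\mapsto gxg^{-1}$. Then
\begin{equation}\label{norm}
(\iota_g\varphi)^s=\iota_{g\varphi(g)\cdots\varphi^{s-1}(g)}\,\varphi^s .
\end{equation}
So, when $G$ has trivial center, $\varphi$ is splitting of period $e$ exactly when the order of every automorphism in the coset $\Inn(G)\varphi$ divides $e$.

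The free Burnside group $B(m,n)$ is the quotient of the free group with basis $\ga_1,\dots,\ga_m$ by the subgroup generated by all $n$th powers. Its inner automorphisms are splitting of period $n$. In 1990 S.V.~Ivanov asked whether, \textit{for $m>1$ and large odd $n$, there are no other splitting automorphisms of period $n$} (\cite{KT}, Question 11.36~b)).

For odd $n\ge1003$, V.S.~Atabekyan confirmed this for automorphisms of prime order \cite{A13}, and then of prime power order \cite{A14}. To our knowledge the latter is the strongest earlier result. Its proof uses the simple quotients of $B(m,n)$ built by S.I.~Adian and I.G.~Lysenok \cite{AL}, and the theorem that an automorphism preserving all their kernels is inner (\cite{At11}, see also \cite{Cher}). It depends on the fact that the subgroups of a cyclic $p$-group form a chain.

Theorem \ref{t1} below answers Ivanov's question with no condition on the order, for all odd $n\ge557$. We use no simple quotients. Instead we choose $g$ at random and show that the canonical form of $g\varphi(g)\cdots\varphi^{s-1}(g)$ contains no high power. A high power would have to match the word for $\varphi^i(g)$ with the word for some other $\varphi^{j}(g)$, and this forces $\varphi^{j-i}$ to be inner. Even exponents are not considered.

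\subsection{On canonical forms}\label{s11}

Our only deep tool is the theory of A.~Atkarskaya, E.~Rips and K.~Tent \cite{ART}. It has recently been applied to other questions about $B(m,n)$ in \cite{CST} and \cite{Cas}.

Let $m\ge2$ be finite, let $\tau=15$, let $n\ge36\tau+17=557$ be odd, and put
$$\lambda=\frac n2-5\tau-2 .$$
A word is \textit{primitive} if it is nonempty, cyclically reduced and not a proper power. The paper \cite{ART} constructs sets of words $\Rel_1,\Rel_2,\dots$ and maps $\can_0,\can_1,\dots$ on words, where $\can_0$ is free reduction. Let $\Can_r$ be the image of $\can_r$, and let $\Gamma_r$ be the group with generators $\ga_1,\dots,\ga_m$ and relators $\Rel_{\le r}=\Rel_1\cup\dots\cup\Rel_r$. A word is \textit{$\tau$-free modulo rank $r$} if it has no subword $A^\tau$ with $A$ primitive and $A^n\notin\Rel_{\le r}$. The following facts hold; IH refers to the list in \cite[Section 3]{ART}.

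\begin{itemize}
\item[(P1)] The sets $\Rel_r$ are pairwise disjoint, are closed under cyclic shifts and inversion, and consist of $n$th powers of primitive words. If $A^n\in\Rel_r$ and $A$ contains $B^\tau$ with $B$ primitive, then $B^n\in\Rel_i$ for some $i<r$. (IH 3 and Section 4.3.)

\item[(P2)] The word $\can_r(W)$ is reduced, equals $W$ in $\Gamma_r$, and depends only on the image of $W$ in $\Gamma_r$. None of its nonempty subwords is trivial in $\Gamma_r$. Also $\can_r(W^{-1})=\can_r(W)^{-1}$. (IH 1, 2, 6--9.)

\item[(P3)] Let $W\in\Can_r$. Suppose that for $A^n\in\Rel_{r+1}$ every common subword of $W$ and a power of $A$ has length at most $\lambda|A|$. Then $W\in\Can_{r+1}$. (IH 4.)

\item[(P4)] For $U,V\in\Can_r$ there are decompositions
$$U=U'D_1X,\qquad V=X^{-1}D_2V',\qquad \can_r(UV)=U'D_3V'$$
in which $D_1,D_2,D_3$ are $\tau$-free modulo rank $r$. (IH 10, Proposition 7.19 and Corollary 7.20.)

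\item[(P5)] If $UA^\tau V\in\Can_r$, where $A$ is primitive and $A^n\notin\Rel_{\le r}$, then $UA^jV\in\Can_r$ for all $j\ge\tau$. (IH 11.)

\item[(P6)] For each $W$ the sequence $\can_r(W)$ is eventually constant. Two words are equal in $B(m,n)$ if and only if they are equal in $\Gamma_r$ for all large $r$. (Section 8.)
\end{itemize}

M.~Matveeva, A.~Miasnikov and V.~Stepanov \cite{MMS} correct several steps of \cite{ART} and report a formal verification with the same constants. We state (P4) with the index that \cite{ART} actually uses; see \cite[Section 2.2]{MMS} for a misprint in the definition there.

Our proofs use only (P1)--(P6) and the inequalities $\tau\ge10$, $n\ge36\tau+17$. Recent manuscripts carry out the same construction with $\tau=12$ \cite{MMS} and $\tau=11$ \cite{MM}. With the latter as input, all our results hold for odd $n\ge413$.

\subsection{On periodic lines}

Fix $r$ and work in the Cayley graph of $\Gamma=\Gamma_r$. Let $[x,y]$ be the path from $x$ to $y$ with label $\can_r(x^{-1}y)$. By (P2) it is simple, and $[y,x]$ is its reverse. Subpaths are called \textit{disjoint} if they share no edge.

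A \textit{period} is a primitive word $A$ such that $A^n\notin\Rel_{\le r}$ and $A^\tau$ occurs in a word of $\Can_r$. By (P1), (P2) and (P5), cyclic shifts and inverses of periods are periods, and a bi-infinite path labelled $\cdots AAA\cdots$ is simple. Such a path $L$, without orientation, is a \textit{line}, and we put $\ell(L)=|A|$.

An element of $\Gamma$ is \textit{short} if its canonical form has length less than $|A|/10$ for every period $A$. Periods have infinite order in $\Gamma$, so (P6) shows that \textit{any given word is short once $r$ is large enough}.

Let $\mu_L(x,y)$ be the maximal length of a subpath of $[x,y]$ lying on $L$, divided by $\ell(L)$. An \textit{$\eta$-marker} is a path of length $\eta\,\ell(L)$ lying on a line $L$. Whether a path is an $\eta$-marker depends only on its label. Put
$$\theta=\tau+2,\qquad\kappa=\tau+4,$$
and let $\|x\|$ be the maximal number of disjoint $\theta$-markers in $[1,x]$.

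By (P4), $[x,z]=\alpha\delta\beta$, where $\alpha$ is an initial subpath of $[x,y]$, $\beta$ is a terminal subpath of $[y,z]$, and $\delta$ contains no $\tau$-marker. Hence
\begin{equation}\label{tri}
\mu_L(x,z)\le\mu_L(x,y)+\mu_L(y,z)+\tau,\qquad \|xy\|\le\|x\|+\|y\|+2 .
\end{equation}

\begin{lem}\label{lines}
{\rm(a)} Lines $L,L'$ with a common subpath of length $\ell(L)+\ell(L')$ coincide. If $\ell(L)=\ell(L')$, then length $\ell(L)$ suffices.

{\rm(b)} The stabilizer of a line is infinite cyclic, generated by the translation through one period. It contains the centralizer of each of its nontrivial elements.
\end{lem}

\begin{proof}
Part (a) follows from the theorem of Fine and Wilf \cite{FW}. The group $\Gamma$ acts freely and preserves labels, so it cannot reflect a line. As periods are primitive, the first claim of (b) follows.

For the second claim, let $L$ pass through $1$ with period $A$, and let $u$ commute with $A^d$, where $d\ge1$. Choose $U,V$ as in (P5). Put $x=U^{-1}$ and $y_j=A^jV$, where $j\ge\tau$ is a multiple of $d$. The path $[x,y_j]$ lies on $L$ except for at most $|U|+|V|$ edges, and $\mu_{uL}(ux,uy_j)\ge j$. The elements $x^{-1}ux$ and $y_j^{-1}uy_j=V^{-1}uV$ do not depend on $j$. By \eqref{tri}, $\mu_{uL}(x,y_j)\to\infty$. So $uL=L$ by (a).
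\end{proof}

\begin{lem}\label{count}
At most $\kappa\|x\|^2$ lines $L$ satisfy $\mu_L(1,x)\ge\kappa$.
\end{lem}

\begin{proof}
Let $s=\|x\|$. Select the last edge of a $\theta$-marker of $[1,x]$ that ends first, discard all $\theta$-markers through that edge, and repeat. This gives at most $s$ edges such that every $\theta$-marker of $[1,x]$ contains one of them.

For each line in question choose a $\kappa$-marker of $[1,x]$ on it. This marker contains a selected edge with a full period on each side. Let $\rho_1,\rho_2,\dots$ be the chosen markers that correspond to one edge, with period lengths $\ell_1\le\ell_2\le\cdots$.

If $\ell_{i+1}\le2\ell_i$, then $\rho_i$ extends at least $\ell_{i+1}$ on one side of the edge and at least $\ell_i$ on the other. This contradicts Lemma \ref{lines}(a). Hence $\ell_{i+1}>2\ell_i$, and $\ell_{i+\kappa}\ge\kappa\ell_i=|\rho_i|$. Thus $\rho_i$ lies in $\rho_{i+\kappa}$, and by periodicity its label has two disjoint occurrences there. So $\rho_{1+j\kappa}$ contains $2^j$ disjoint $\theta$-markers. Since $2^s>s$, at most $\kappa s$ markers correspond to each edge.
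\end{proof}

\begin{lem}\label{generic}
Let $C\subset\Gamma$ be a finite set of short elements such that $c^{-1}c'$ is short and has finite order for all $c,c'\in C$. For any $x\in\Gamma$ and any line $M$, at most $2\|x\|+4$ elements $c\in C$ satisfy $\mu_{xcM}(1,xc)\ge\theta$.
\end{lem}

\begin{proof}
Put $\ell=\ell(M)$. For each such $c$ choose a $\theta$-marker $\rho_c$ of $[1,xc]$ on $xcM$, and let $d_c$ be the number of edges that precede it. Let $c\ne c'$ be two such elements. We have $[1,xc]=\alpha\delta\beta$, where $\alpha$ is an initial subpath of $[1,xc']$, $\delta$ contains no $\tau$-marker, and $|\beta|<\ell$. Since $\theta=\tau+2$, the first $d_c+\ell$ edges of $[1,xc]$ lie in $\alpha$.

If $d_{c'}\le d_c\le d_{c'}+(\theta-1)\ell$, then the first period of $\rho_c$ lies in $\rho_{c'}$. Then $xcM=xc'M$, so $c^{-1}c'$ is a nontrivial element of finite order stabilizing $M$. This is impossible. So the numbers $d_c$ differ pairwise by more than $(\theta-1)\ell$.

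Let $d_{c_0}$ be the largest of them. Every other $\rho_c$ ends within the first $d_{c_0}+\ell$ edges of $[1,xc]$, and these edges belong to $[1,xc_0]$. Every second one of the markers $\rho_c$ gives a disjoint family in $[1,xc_0]$. So their number is at most $2\|xc_0\|\le2\|x\|+4$.
\end{proof}

The next lemma is an analogue of the local-to-global principle for paths in hyperbolic spaces.

\begin{lem}\label{glue}
Let $\eta\ge\tau$ and $x_0,\dots,x_T\in\Gamma$. Suppose that $[x_{j-1},x_j]=\alpha_j\beta_j\gamma_j$, where each of $\alpha_j,\gamma_j$ contains two disjoint $\eta$-markers. Suppose also that no common initial subpath of $[x_j,x_{j-1}]$ and $[x_j,x_{j+1}]$ contains an $\eta$-marker. Then there are nonempty paths $\sigma_j$ such that, for $1\le a\le b\le T$,
$$[x_{a-1},x_b]=\alpha_a\beta_a\sigma_a\beta_{a+1}\cdots\sigma_{b-1}\beta_b\gamma_b .$$
\end{lem}

\begin{proof}
We use induction on $b-a$. Let $a\le j<b$. By induction, $[x_{a-1},x_j]=\xi\gamma_j$ and $[x_j,x_b]=\alpha_{j+1}\zeta$ for some paths $\xi,\zeta$. Apply (P4) to their labels.

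The cancelled part $X$ is shorter than both $\gamma_j$ and $\alpha_{j+1}$, since otherwise $\gamma_j^{-1}$ and $\alpha_{j+1}$ would have a common initial subpath containing an $\eta$-marker. So $X$ contains no $\eta$-marker. Every $\eta$-marker in $D_1X$ must then cross the junction of $D_1$ and $X$, and no two of them are disjoint. Thus $D_1X$ is shorter than $\gamma_j$. Likewise $X^{-1}D_2$ is shorter than $\alpha_{j+1}$. Hence $[x_{a-1},x_b]=\xi\sigma\zeta$ with $\sigma$ nonempty.

For $b=a+1$ this defines $\sigma_a$. For $b\ge a+2$, the choice $j=b-1$ shows that the path begins with $\alpha_a\beta_a\sigma_a\cdots\beta_{b-1}$. The choice $j=a$ shows that it ends with $\beta_{b-1}\sigma_{b-1}\beta_b\gamma_b$. The path is simple, so it has the stated form.
\end{proof}

\begin{lem}\label{exist}
For every $r$ some positive word in $\ga_1,\ga_2$ is a period.
\end{lem}

\begin{proof}
We use a variant of the period-doubling sequence. Take a prime $p$ with $\tau<p\le2\tau$. Consider the infinite word whose $i$th letter is $\ga_1$ or $\ga_2$ according as the $p$-adic valuation $v_p(i)$ is even or odd.

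Let $d\ge1$. Among any $2pd$ consecutive positions there is an $i$ with $v_p(i)=v_p(d)+1$, and the letters in positions $i$ and $i+d$ differ. So a $d$-periodic subword has length less than $(2p+1)d\le\lambda d$. By (P3), all prefixes lie in $\Can_r$.

Let $A_j$ be the prefix of length $p^j$. It is primitive, because for $j\ge1$ the letters in positions $p^{j-1}$ and $p^j$ differ. Also $A_{j+1}$ begins with $A_j^\tau$. If all of $A_0^n,\dots,A_r^n$ lay in $\Rel_{\le r}$, then by (P1) their ranks would be $r+1$ distinct numbers between $1$ and $r$. So one of $A_0,\dots,A_r$ is a period.
\end{proof}

For $n\ge665$ the last lemma is contained in Adian's description of centralizers \cite{A}. Here the rank may be infinite. Note that any finitely many free generators generate a retract, which is itself a free Burnside group.

\begin{lem}\label{cent}
A subgroup of finite index in $\langle\ga_1,\ga_2\rangle\le B(m,n)$ has trivial centralizer in $B(m,n)$. In particular, $\langle\ga_1,\ga_2\rangle$ is infinite.
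\end{lem}

\begin{proof}
We may assume that $m$ is finite. Let a word $u$ centralize the subgroup, and let $F_0$ be the preimage of the subgroup in the free group on $\ga_1,\ga_2$. As $F_0$ is finitely generated, for large $r$ we have $u^n=1$ and $[u,F_0]=1$ in $\Gamma_r$. The period from Lemma \ref{exist} has a positive power in $F_0$. By Lemma \ref{lines}(b), $u$ lies in an infinite cyclic subgroup of $\Gamma_r$. Hence $u=1$.
\end{proof}

\section{The main result}

From now on $G=B(m,n)$, where $n\ge557$ is odd and the rank $m\ge2$ is finite or infinite.

\begin{thm}\label{t1}
Every splitting automorphism of period $n$ of $G$ is inner. More generally, an automorphism $\varphi$ of $G$ is splitting of period $e$ if and only if $n$ divides $e$ and $\varphi^{e/n}$ is inner.
\end{thm}

\begin{thm}\label{t2}
If the image of $\varphi\in\Aut(G)$ in $\Out(G)$ has finite order $k$, then $\iota_g\varphi$ has order exactly $kn$ for some $g\in G$.
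\end{thm}

Both theorems follow from one statement.

\begin{prop}\label{main}
Let the image of $\varphi\in\Aut(G)$ in $\Out(G)$ have finite order $k$, and let $Z\subset G$ be finite. Then there is $g\in G$ such that
$$g\,\varphi(g)\cdots\varphi^{s-1}(g)\notin Z\qquad\text{for all }1\le s\le kn/3 .$$
\end{prop}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By Lemma \ref{cent}, $G$ has trivial center. Let $\varphi^k=\iota_u$, and take $g$ from Proposition \ref{main} with $Z=\langle u\rangle$. The order of $\iota_g\varphi$ is $kd$ for some divisor $d$ of $n$. If $d<n$, then $d\le n/3$ because $n$ is odd. By \eqref{norm} we then have $g\varphi(g)\cdots\varphi^{kd-1}(g)=u^{-d}\in Z$, a contradiction. This proves Theorem \ref{t2}.

If $\varphi$ is splitting of period $e$, then it has some finite order $k$ in $\Out(G)$, and $(\iota_g\varphi)^e=1$ for all $g$. By Theorem \ref{t2}, $kn$ divides $e$. So $n\mid e$ and $\varphi^{e/n}$ is inner. Conversely, if these two conditions hold, then $(\iota_g\varphi)^e=1$ for all $g$. By \eqref{norm}, $\varphi$ is splitting of period $e$.
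\end{proof}

It remains to prove Proposition \ref{main}. Put $q=kn$, so that $\varphi^q=1$, and set
\begin{gather*}
E=6\tau+10.1,\qquad\Delta=11(6\tau+12)+7,\qquad h=10q,\\
R=4h(\Delta+4),\qquad K=7R,\qquad N=(n+2)K .
\end{gather*}
We shall choose a small $\varepsilon>0$, then a probability measure $\nu$, then the rank $r$, and then an element $z$. The constants implied by $O(\varepsilon)$ depend only on $n$, $k$ and $\tau$. In particular they do not depend on $\nu$, $r$ or $z$.

\subsection{The choice of a measure and of a rank}

Let $0<j<k$. By Lemma \ref{cent}, at most one automorphism in $\Inn(G)\varphi^j$ fixes both $\ga_1$ and $\ga_2$. If there is one, choose an element of $G$ that it moves. Let $H$ be generated by the $\varphi$-orbits of $\ga_1$, $\ga_2$ and the chosen elements. Then $H$ is finitely generated, infinite and $\varphi$-invariant. If $k\nmid j$, no automorphism in $\Inn(G)\varphi^j$ fixes $H$ pointwise.

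\begin{lem}\label{measure}
For every $\varepsilon>0$ there is a finitely supported probability measure $\nu$ on $H$ with the following properties. Every point has measure at most $\varepsilon$. If $k\nmid i-i'$ and $u,v,u',v'\in G$, then the solutions $c\in H$ of
$$u\,\varphi^i(c)\,v=u'\varphi^{i'}(c)\,v'$$
form a set of measure at most $\varepsilon$.
\end{lem}

\begin{proof}
If $c,c_0$ are solutions, then $cc_0^{-1}$ is fixed by $\psi=\varphi^{-i'}\iota_{u'^{-1}u}\,\varphi^i$. The subgroup $J$ of fixed points of $\psi$ in $H$ has infinite index. Indeed, otherwise its normal core $J_0$ in $H$ has finite index, and $w^{-1}\psi(w)$ centralizes $J_0$ for every $w\in H$. By Lemma \ref{cent}, $\psi$ would then fix $H$ pointwise.

So it suffices to find $\nu$ with $\nu(Jc)\le\varepsilon$ for all subgroups $J$ of infinite index and all $c\in H$. This is a standard property of random walks (compare \cite{T}), and we recall the proof. Let $S$ be a finite symmetric generating set of $H$. Let $\nu$ be the law of a product of $j$ independent steps, each equal to $1$ with probability $1/2$ and uniform on $S$ otherwise.

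The transition operator $P$ on $\ell^2(J\backslash H)$ is self-adjoint with spectrum in $[0,1]$. The function $f(Jc)=\nu(Jc)$ is the image under $P^j$ of a unit vector. Therefore
$$\frac1{4|S|}\sum_{y\in J\backslash H}\sum_{s\in S}\bigl(f(y)-f(ys)\bigr)^2=\langle(1-P)f,f\rangle\le\max_{0\le t\le1}(1-t)t^{2j}\le\frac1j .$$
The coset graph is infinite and connected. Let $j$ be large in terms of $|S|$ and $\varepsilon$. Then a value of $f$ above $\varepsilon$ would force more than $2/\varepsilon$ values above $\varepsilon/2$. This is impossible, since $\sum f=1$.
\end{proof}

Fix such a measure, with $\varepsilon<1/18$, and let $C$ be its support. Then $|C|>18$. Finitely many free generators, including $\ga_1,\ga_2$, suffice to express all elements of $H$ and $Z$. We use the groups $\Gamma_r$ on these generators.

A \textit{lift} of $w\in H$ is a $q$-periodic sequence of words $(w^{(i)})_{i\in\mathbb Z}$ in which $w^{(i)}$ represents $\varphi^i(w)$. Termwise products and shifts of lifts are again lifts. Fix a lift of each $c\in C$, and lifts of $\ga_1,\ga_2$ whose zeroth terms are the letters $\ga_1,\ga_2$. Call these lifts \textit{elementary}. Also fix words for the elements of $Z$.

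By (P6), we can choose $r$ so large that in $\Gamma=\Gamma_r$:
\begin{itemize}
\item all terms of elementary lifts are short;
\item the elements $(c^{(i)})^{-1}c'^{(i)}$, for $c,c'\in C$, are short and have finite order;
\item the words for $Z$ are short, and their canonical forms do not change in higher ranks.
\end{itemize}
For each $i$ the map $c\mapsto c^{(i)}$ from $C$ to $\Gamma$ is injective, and Lemma \ref{generic} applies to its image.

\begin{lem}\label{seed}
There are a lift $(z^{(i)})$ of an element $z\in H$ and a line $M$ such that $\mu_M(1,z^{(0)})\ge E$ and, for all $i$ and all lines $L$,
$$\mu_L(1,z^{(i)})\le E+\tau+0.1,\qquad\|z^{(i)}\|\le\Delta .$$
\end{lem}

\begin{proof}
By \eqref{tri}, multiplying a lift $w$ by an elementary lift increases $\|w^{(i)}\|$ by at most $2$ and $\mu_L(1,w^{(i)})$ by at most $\tau+0.1$. By Lemma \ref{exist}, (P5) and \eqref{tri}, the function $\|\cdot\|$ is unbounded on positive words in $\ga_1,\ga_2$. So there is a product $w$ of elementary lifts such that $\|w^{(i)}\|\ge6$ for some $i$, while all terms of all initial subproducts of $w$, including $w$, have $\|\cdot\|\le7$.

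Put $x=w^{(i)}$. Let $\rho$ be the shortest initial subpath of $[1,x]$ containing a $\theta$-marker, and let $M_0$ be the line of this marker. Since $|C|>18$, Lemma \ref{generic} gives $c\in C$ such that $y=xc^{(i)}$ satisfies $\mu_{yM_0}(1,y)<\theta$.

Apply (P4) to $x\cdot c^{(i)}$. Neither $D_1$ nor $X$ contains a $\theta$-marker, so $D_1X$ does not contain two disjoint ones. Hence $[1,x]$ and $[1,y]$ have a common initial subpath with four disjoint $\theta$-markers. In particular, $[1,y]$ begins with $\rho$. A common initial subpath of $[y,1]$ and $[y,y^2]$ that contained a $\theta$-marker would contain $y\rho$, contrary to the choice of $c$.

So Lemma \ref{glue} applies to $x_j=y^j$ with $\eta=\theta$. We take translates of one decomposition of $[1,y]$, with $\beta_j$ a single vertex. Then the paths $\sigma_j$ are translates of each other. Thus $\can_r(y^j)=UW^{j-1}V$ for all $j\ge1$, with $W$ nonempty. By (P2) the primitive root of $W$ has infinite order in $\Gamma$, so it is a period. For $j=6\tau+12$ we get a line $L$ with $\mu_L(1,y^j)\ge j-1\ge E$.

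Write $(wc)^j$ as a product of elementary lifts. Let $z$ be its shortest initial subproduct such that $\mu_M(1,z^{(i')})\ge E$ for some $i'$ and some line $M$. Minimality gives the upper bound for $\mu_L$. Also $z=(wc)^{j'}w'$, where $j'\le j$ and $w'$ is an initial subproduct of $w$. By \eqref{tri}, all terms of $z$ have $\|\cdot\|\le11j+7=\Delta$. A shift of the indices makes $i'=0$.
\end{proof}

\subsection{A random element}

Let $c_1,\dots,c_{hN}$ be independent random elements of $H$ with law $\nu$. We call them \textit{variables}. Put
$$g=\varphi(z)\,c_1\,\varphi^2(z)\,c_2\cdots\varphi^{hN}(z)\,c_{hN}.$$
Fix $s$ with $1\le s\le kn/3$. We shall show that $g\varphi(g)\cdots\varphi^{s-1}(g)\in Z$ with probability $O(\varepsilon)$. Summing over $s$ and taking $\varepsilon$ small then proves Proposition~\ref{main}.

Put $T=sN$ and define elements of $\Gamma$ by
$$y_{ihN+b}=z^{(i+b)}c_b^{(i)}\qquad(0\le i<s,\ 1\le b\le hN),$$
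$$v_j=y_1\cdots y_j,\qquad x_j=v_{hj},\qquad Y_j=x_{j-1}^{-1}x_j .$$
Then $x_0=1$, and $x_T$ represents $g\varphi(g)\cdots\varphi^{s-1}(g)$. Any $hN$ consecutive factors $y_j$ involve distinct variables. The elements $Y_j$ and $Y_{j'}$ involve a common variable only if $j\equiv j'\pmod N$. By \eqref{tri},
\begin{equation}\label{size}
\|v_a^{-1}v_b\|\le(b-a)(\Delta+4)\qquad(a\le b).
\end{equation}

\begin{lem}\label{lemI}
With probability $1-O(\varepsilon)$ the following holds.
\begin{itemize}
\item[\rm(I)] If $a<b<d$ and $d-a\le hN$, then no line $L$ satisfies both $\mu_L(v_a,v_b)\ge\theta$ and $\mu_L(v_b,v_d)\ge\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $a,b,d$ and all variables except the variable $c$ of $y_b$. Then $v_a^{-1}v_b=xc^{(i)}$ and $v_b^{-1}v_d=y$ with $x$ and $y$ fixed. If $L$ violates (I), then $M'=v_b^{-1}L$ satisfies
$$\mu_{M'}(1,y)\ge\kappa,\qquad\mu_{xc^{(i)}M'}(1,xc^{(i)})\ge\theta .$$
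By Lemmas \ref{count} and \ref{generic}, this is possible for at most $\kappa\|y\|^2(2\|x\|+4)$ values of $c$. By \eqref{size} and \eqref{tri} these values have total measure $O(\varepsilon)$. Now sum over $a,b,d$.
\end{proof}

Put $\ell=\ell(M)$.

\begin{lem}\label{local}
Suppose that {\rm(I)} holds.

{\rm(a)} If $0<d-a\le hN$, then $\mu_L(v_a,v_d)\le\lambda$ for every line $L$.

{\rm(b)} Each path $[x_{j-1},x_j]$ contains $\kappa$-markers on ten different lines $L$ with $\ell(L)=\ell$.
\end{lem}

\begin{proof}
(a) Let $b>a$ be the least index with $\mu_L(v_b,v_d)<\kappa$; then $b\le d$. Either $b-1=a$ or $\mu_L(v_{b-1},v_d)\ge\kappa$. In both cases $\mu_L(v_a,v_{b-1})<\theta$, in the second case by (I). Lemma \ref{seed} and \eqref{tri} give $\mu_L(v_{b-1},v_b)\le E+2\tau+0.2$. Therefore
$$\mu_L(v_a,v_d)\le\theta+(E+2\tau+0.2)+\kappa+2\tau=12\tau+16.3\le13\tau+6.5\le\lambda .$$

(b) Ten of the $h=10q$ factors $y_b$ of $Y_j$ have the form $z^{(0)}c^{(i)}$. For each of them put $L_b=v_{b-1}M$. By \eqref{tri},
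$$\mu_{L_b}(v_{b-1},v_b)\ge E-\tau-0.1=5\tau+10\ge\kappa .$$
Let $a<b\le d$ and $d-a\le hN$. By (I), $\mu_{L_b}(v_a,v_{b-1})<\theta$ and $\mu_{L_b}(v_b,v_d)<\kappa$. So \eqref{tri} gives
$$\mu_{L_b}(v_a,v_d)\ge5\tau+10-\theta-\kappa-2\tau=\kappa .$$
In particular, $[x_{j-1},x_j]$ contains a $\kappa$-marker on $L_b$. If $b<b'$ are two of the ten indices, then $\mu_{L_b}(v_{b-1},v_{b'-1})\ge\kappa$ and $\mu_{L_{b'}}(v_{b'-1},v_{b'})\ge\kappa$. So $L_b\ne L_{b'}$ by (I).
\end{proof}

An \textit{anchor} is a path of length $\kappa\ell+1$ whose last $\kappa\ell$ edges lie on a line $L$ with $\ell(L)=\ell$, while the whole path does not lie on $L$. This depends only on the label. By Lemma \ref{lines}(a), two anchors in a simple path start more than $(\kappa-1)\ell$ edges apart. So anchors that are not consecutive are disjoint, and $[x,y]$ contains at most $2\|x^{-1}y\|$ anchors.

Put $x_{-1}=x_0$ and $x_{T+1}=x_T$. For $0\le a\le T$ let
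$$\Omega_a=\{x_a^{-1}p:\ p\text{ is the initial vertex of an anchor in }[x_{a-1},x_{a+1}]\}.$$
This set depends only on $Y_a$ and $Y_{a+1}$, and $|\Omega_a|\le R$ by \eqref{size}.

Suppose that (I) holds. Extend each of the ten markers of Lemma \ref{local}(b) backwards along its line, as far as possible within $[x_{j-1},x_j]$. At most one of them reaches the initial vertex, so $[x_{j-1},x_j]$ has at least nine anchors. Write $[x_{j-1},x_j]=\alpha_j\beta_j\gamma_j$, where $\beta_j$ is the fifth anchor. Then $\alpha_j$ contains the first and third anchors, and $\gamma_j$ contains the seventh and ninth. By (I), Lemma \ref{glue} applies with $\eta=\kappa$. In particular,
$$\pi=[1,x_T]=\alpha_1\beta_1\sigma_1\beta_2\cdots\sigma_{T-1}\beta_T\gamma_T .$$

Let $p_1,p_2,\dots$ be the initial vertices of all anchors of $\pi$, in order. Let $\pos(j)$ be the number of paths $\beta_a$ that start no later than $p_j$. Then $0\le\pos(j+1)-\pos(j)\le1$. If $\pos(j)=a$, then by Lemma \ref{glue} the $j$th anchor lies in $[x_{a-1},x_{a+1}]$, so $p_j\in x_a\Omega_a$. Hence $\pos$ takes each value at most $R$ times.

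The next lemma is where the order of $\varphi$ in $\Out(G)$ is used.

\begin{lem}\label{lemII}
With probability $1-O(\varepsilon)$, condition {\rm(I)} holds together with the following.
\begin{itemize}
\item[\rm(II)] If $t\ne1$ stabilizes a line, $tp_j=p_{j'}$ and $tp_{j+K}=p_{j'+K}$, then $|\pos(j')-\pos(j)|\ge kN-K$.
\end{itemize}
\end{lem}

\begin{proof}
We first exclude some unlikely events. Let $a,b,a',b'\in[0,T]$ be integers with $7\le b-a\le K$ and $0\le b'-a'\le K$. The interval $[a+2,b-1]$ contains at least five integers. Choose $e$ in it that is not congruent modulo $N$ to any of $a',a'+1,b',b'+1$. Let $c$ be the variable of the last factor of $Y_e$. Since $N>K+1$, none of the sets $\Omega_a,\Omega_b,\Omega_{a'},\Omega_{b'}$ depends on $c$. For $\omega_1,\omega_2,\omega_3,\omega_4$ in these four sets respectively, consider the equation
\begin{equation}\label{match}
\omega_1^{-1}Y_{a+1}\cdots Y_b\,\omega_2=\omega_3^{-1}Y_{a'+1}\cdots Y_{b'}\,\omega_4 .
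\end{equation}

Fix all variables except $c$, and fix one of the at most $R^4$ choices of the $\omega$'s. The variable $c$ occurs exactly once on the left, so that side is $uc^{(i)}v$ with $u,v$ fixed. It occurs at most once on the right. If it does occur, then that side is $u'c^{(i')}v'$, and $c$ lies in $Y_{e'}$ with $e'=e+(i'-i)N$. In each of the following cases the solutions $c$ have measure at most $\varepsilon$.
\begin{enumerate}
\item \textit{The variable $c$ does not occur on the right.} Then there is at most one solution.
\item \textit{The number $k$ does not divide $i'-i$.} Pass to $G$ and apply Lemma \ref{measure}.
\item \textit{We have $i'=i$, and $t'=u'^{-1}u$ is a nontrivial element stabilizing a line.} If $c,c_0$ are solutions, then $c_0^{(i)}(c^{(i)})^{-1}$ commutes with $t'$ and has finite order. By Lemma \ref{lines}(b), $c=c_0$.
\end{enumerate}
Sum over all choices. With probability $1-O(\varepsilon)$, condition (I) holds and no equation \eqref{match} falling under these cases is satisfied.

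Assume this, and let $t,j,j'$ be as in (II). Let $a,b,a',b'$ be the values of $\pos$ at $j,j+K,j',j'+K$. They satisfy the inequalities above, because $K=7R$. The equality $p_j^{-1}p_{j+K}=p_{j'}^{-1}p_{j'+K}$ is a satisfied equation \eqref{match}. Hence $c$ occurs on the right and $k\mid i'-i$.

Suppose that $i'=i$. Then $e'=e$. With $y=x_e(c^{(i)})^{-1}$ we have $u=p_j^{-1}y$ and $u'=p_{j'}^{-1}y$. So $u'^{-1}u=y^{-1}ty$, and we are in the excluded case 3. Therefore $|e'-e|\ge kN$. As $e-a$ and $e'-a'$ both lie in $[1,K]$, we get $|a'-a|\ge kN-K$.
\end{proof}

\begin{lem}\label{global}
If {\rm(I)} and {\rm(II)} hold, then $\mu_L(1,x_T)\le\lambda$ for every line $L$.
\end{lem}

\begin{proof}
Suppose that a subpath $\rho$ of $\pi$ lies on $L$ and that $\mu=|\rho|/\ell(L)>\lambda$. Let $\beta_a$ be the last of the paths $\beta_j$ that starts no later than $\rho$, with $a=1$ if there is none. Let $\beta_b$ be the first that ends no earlier than $\rho$, with $b=T$ if there is none. By Lemma \ref{glue}, $\rho$ is a subpath of $[x_{a-1},x_b]$. So $b-a\ge N$ by Lemma \ref{local}(a). Since $\rho$ contains $\beta_{a+1},\dots,\beta_{b-1}$, it contains $Q\ge N-1$ anchors. Let their initial vertices be $p_{j_0+1},\dots,p_{j_0+Q}$.

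Orient $L$ along $\rho$, and let $t$ translate $L$ forwards through one period. Let $f\ge1$ be the number of anchors of $L$ that start in a given period. Then
$$tp_j=p_{j+f}\qquad\text{for }j_0<j\le j_0+Q-f .$$
An anchor of $L$ and its translate start $\ell(L)$ edges apart. So $\ell(L)>(\kappa-1)\ell$, and an anchor has length at most $2\ell(L)$. Consequently
$$Q\ge(\lfloor\mu\rfloor-2)f .$$

In particular $Q-f\ge Q/2>K$, so (II) applies to $j=j_0+1$ and $j'=j+f$. It gives
$$f\ge\pos(j+f)-\pos(j)\ge kN-K>K .$$
Since $f>K$, condition (II) also applies to $j=j_0+1+if$ and $j'=j+f$ for every $i$ with $0\le i\le\lfloor\mu\rfloor-4$. Adding these inequalities, we obtain
$$(\lfloor\mu\rfloor-3)(kN-K)\le T\le knN/3 .$$
Here $kN-K\ge kN(n+1)/(n+2)$. So the integer $3(\lfloor\mu\rfloor-3)$ is less than $n+1$, and $\mu<n/3+4$. But $n/3+4\le\lambda$, because $n\ge36\tau+17\ge30\tau+36$. This is a contradiction.
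\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose that (I) and (II) hold, and let $W=\can_r(x_T)$. By (P1), a primitive word $A$ with $A^n\in\Rel_{r'}$, $r'>r$, is a period as soon as $A^\tau$ occurs in $W$. So Lemma \ref{global} and (P3) give $W\in\Can_{r'}$ for all $r'\ge r$.

If $W$ represented an element of $Z$, then by (P6) it would be the eventual canonical form of the word chosen for that element. It would then be short, by the choice of $r$. But $W$ contains the label of a marker. Hence $g\varphi(g)\cdots\varphi^{s-1}(g)\notin Z$.

By Lemma \ref{lemII}, this conclusion fails for a given $s$ with probability $O(\varepsilon)$. For small $\varepsilon$ it therefore holds for all $s\le kn/3$ simultaneously with positive probability.
\end{proof}

We close with a consequence of Theorem \ref{t2}. For $n\ge1003$, Atabekyan \cite{At11} showed that $\Inn(G)$ is maximal among the subgroups of $\Aut(G)$ whose elements have order at most $n$.

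\begin{cor}
Let $n\ge557$ be odd, $m\ge2$, and $\Inn(G)\le S\le\Aut(G)$. If $S/\Inn(G)$ has finite exponent $d$, then $S$ has exponent exactly $dn$. If all elements of $S$ have order less than $2n$, then $S=\Inn(G)$.
\end{cor}

\begin{proof}
The exponent of $S$ divides $dn$. By Theorem \ref{t2}, $S$ contains an element of order $kn$ whenever $S/\Inn(G)$ contains an element of order $k$. Both claims follow.
\end{proof}

The bound $2n$ is sharp: take the subgroup generated by $\Inn(G)$ and the automorphism that inverts all free generators.

\begin{thebibliography}{99}

\bibitem{A} S.I.~Adian, \textit{The Burnside problem and identities in groups}, Springer, 1979.

\bibitem{AL} S.I.~Adian, I.G.~Lysenok, On groups all of whose proper subgroups are finite cyclic, \textit{Math. USSR-Izv.} 39 (1992), 905--957.

\bibitem{At11} V.S.~Atabekyan, Normal automorphisms of free Burnside groups, \textit{Izv. Math.} 75:2 (2011), 223--237.

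\bibitem{A13} V.S.~Atabekyan, Splitting automorphisms of free Burnside groups, \textit{Sb. Math.} 204:2 (2013), 182--189.

\bibitem{A14} V.S.~Atabekyan, Splitting automorphisms of order $p^k$ of free Burnside groups are inner, \textit{Math. Notes} 95:5 (2014), 586--589; see also arXiv:1403.6798.

\bibitem{ART} A.~Atkarskaya, E.~Rips, K.~Tent, The Burnside problem for odd exponents, arXiv:2303.15997.

\bibitem{Cas} A.~Cascioli, $C^*$-selflessness for free Burnside groups, arXiv:2611.17285.

\bibitem{CST} A.~Cascioli, S.~Shepherd, K.~Tent, A new proof of nonamenability for free Burnside groups of odd exponent, arXiv:2611.16826.

\bibitem{Cher} E.A.~Cherepanov, Normal automorphisms of free Burnside groups of large odd exponents, \textit{Internat. J. Algebra Comput.} 16 (2006), 839--847.

\bibitem{FW} N.J.~Fine, H.S.~Wilf, Uniqueness theorems for periodic functions, \textit{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

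\bibitem{J} E.~Jabara, Groups admitting a 4-splitting automorphism, \textit{Rend. Circ. Mat. Palermo} 45 (1996), 84--92.

\bibitem{Keg} O.H.~Kegel, Die Nilpotenz der $H_p$-Gruppen, \textit{Math. Z.} 75 (1961), 373--376.

\bibitem{Khu} E.I.~Khukhro, Nilpotency of solvable groups admitting a splitting automorphism of prime order, \textit{Algebra and Logic} 19 (1980), 77--84.

\bibitem{KT} \textit{The Kourovka Notebook: Unsolved problems in group theory}, 11th ed., Novosibirsk, 1990.

\bibitem{MM} M.~Matveeva, A.~Miasnikov, The free Burnside groups of odd exponent II. Exponents at least 413, manuscript, 2026; outline in arXiv:2612.16724.

\bibitem{MMS} M.~Matveeva, A.~Miasnikov, V.~Stepanov, The free Burnside groups of odd exponent I. Exponents at least 449: an outline of the proof, arXiv:2612.09287.

\bibitem{T} M.C.H.~Tointon, Commuting probabilities of infinite groups, \textit{J. London Math. Soc.} 101 (2020), 1280--1297.

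\end{thebibliography}

\end{document}
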